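# Approach to the Hawking Density Matrix from an Arbitrary Horizon State

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Overview

A black hole of surface gravity $\kappa$ radiates at the temperature $\kappa/2\pi$ [1]. The tunneling picture [2] attributes this radiation to pairs separated by the horizon, and at first it supplied only a Boltzmann factor. Banerjee and Majhi [3,4] obtained the spectrum itself. To each frequency they assigned the pair state

$$|\Psi_\omega\rangle\propto\sum_n e^{-\pi n\omega/\kappa}\,|n\rangle\otimes|n\rangle ,\tag{1}$$

and a trace over the trapped member gave a thermal density matrix. That calculation concerns one particular state. It also uses only the two dimensional near horizon metric, and the grey body effect is listed in [4] as an open problem.

Much is known on both points. Wald [5] found the density matrix of late wave packets, with grey body factors, for a collapse starting from the vacuum. Fredenhagen and Haag [6] showed that the response of a late detector is fixed by the short distance form of the state. For tunneling, Moretti and Pinamonti [7] proved state independence of the two point function in a scaling limit at the horizon; see [8] for dynamical horizons. Drouot [9] obtained rates of convergence for fixed test functions in Schwarzschild–de Sitter collapse. Recently Gralla, Mizuno and Salamat [10] argued that all correlation functions approach those of the Unruh state, and power law transients of particular observables were studied in [11].

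These results concern fixed observables in a fixed state. They do not say how long one must wait until *no* measurement on the radiation can tell *any* state of given energy from (1). We answer this question for a massless scalar field on the four dimensional Schwarzschild metric, keeping all partial waves and the exact grey body factors.

### 1.2 Outline of the paper

Let $\rho_H$ be the pair state, with no radiation coming in from infinity. We replace its horizon part by an arbitrary density matrix, not necessarily Gaussian or Hadamard, and call the result $\rho$. The only assumption is that the dimensionless Kruskal energy $\langle H\rangle_\rho$, defined in (8), is at most $E$. Let $\|\rho-\rho_H\|_u$ be the norm distance on the algebra of all radiation that reaches infinity after retarded time $u$. Let $\Delta(u,E)$ be its supremum over these states.

**First result.** *There are positive numbers $c,C,u_0$ such that, for all $E>0$ and $u\ge u_0M$,*

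$$c\,\min\Big(1,\frac{\sqrt E\,M^2}{u^2}\Big)\le\Delta(u,E)\le C\,\min\Big(1,\frac{\sqrt E\,M^2}{u^2}\Big).\tag{2}$$

For large $E$, the time needed to reach the Hawking density matrix is therefore of order $ME^{1/4}$ in the worst case.

**Second result.** *There is a single horizon observable $Q_u$ with the following property. Let $P_\rho$ be its probability distribution, and let $\rho_{H,q}$ be the Hawking state displaced by the classical monopole wave $-8M^2qY_{00}/u'^2$, where $u'$ is the retarded time at infinity. For every $\epsilon>0$ and $u\ge u_0M$,*

$$\Big\|\rho-\int P_\rho(dq)\,\rho_{H,q}\Big\|_u\le C_\epsilon\Big(\frac Mu\Big)^{2-\epsilon}\Big(1+\frac{\sqrt E\,M}{u}\Big).\tag{3}$$

Thus, long before it becomes thermal, the radiation depends on the horizon state only through one classical random variable.

Section 2 fixes the notation. Section 3 bounds the distance between density matrices by occupation numbers, with a constant independent of the number of modes. Section 4 treats the grey body effect uniformly in angular momentum. We derive (2) in section 5, and (3) in section 6, where we also find explicit constants. Two appendices contain the wave estimates. The main external input is Hintz's form of Price's law [12,13], stated in Appendix A.

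## 2 Modes and the pair state

We put $G=c=\hbar=1$, and in estimates also $M=1$, so that $\kappa=1/4$. Let $x$ be the tortoise coordinate, $u=t-x$ and $U=-e^{-\kappa u}$. We write $\langle u\rangle=(1+u^2)^{1/2}$. The sign $\lesssim$ hides constants that may depend on $\epsilon$, but not on $u$, $\ell$ or the state.

Expand the rescaled field $\psi=r\Phi$ in real spherical harmonics. The radial equation is

$$-y''+V_\ell\,y=\omega^2y,\qquad V_\ell=\Big(1-\frac{2M}r\Big)\Big(\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\Big).$$

Its transmission and reflection amplitudes obey $|t_\ell|^2+|r_\ell|^2=1$. The field at future null infinity is

$$\psi_{\rm out}=t(D)\,\psi_{\rm up}+r(D)\,\psi_{\rm in}.\tag{4}$$

Here $\psi_{\rm up}$ and $\psi_{\rm in}$ are the data on the past horizon and on past null infinity, and $t(D)$ multiplies the Fourier transform in $u$ by $t_\ell(\omega)$.

For real functions on a null line times the sphere, taken modulo constants along the line, set

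$$\langle f,g\rangle=\frac1\pi\sum_{\ell m}\int_0^\infty p\,\overline{\hat f}\,\hat g\,dp,\qquad \sigma(f,g)=2\,{\rm Im}\langle f,g\rangle=2\int f\,\partial g .$$

These functions form a complex Hilbert space, in which $i$ acts on the positive frequency part. We use the coordinate $U\in\mathbb R$ on the horizon and advanced time on past null infinity. The direct sum of the two spaces is $\mathfrak h$. On its Fock space, with vacuum $\Omega$, put $\phi(f)=a(f)+a^\dagger(f)=\sigma(f,\psi)$ and $W(f)=e^{i\phi(f)}$. The coherent state $W(g)\Omega$ has mean field $g$.

Suppose that $f$ is supported on a half line. Let $\tilde f(\nu)$ be its Fourier transform in the logarithm of the distance from the end point. Then

$$\|f\|^2=\frac1\pi\sum_{\ell m}\int_0^\infty\nu\coth(\pi\nu)\,|\tilde f|^2d\nu .\tag{5}$$

Applied to $U<0$, this is the thermal factor of (1). In fact $\Omega$ is the product of the pair states (1), with the trapped partners living on $U>0$ [14]. We therefore take $\rho_H=|\Omega\rangle\langle\Omega|$.

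Let $K_u$ be the space of smooth real functions $k$ of compact support on the part $u'>u$ of future null infinity. Equation (4) embeds $K_u$ in $\mathfrak h$, and (5) gives

$$\|k\|^2=\frac1\pi\sum_{\ell m}\int_0^\infty\omega\,(1+2\bar n_\ell)\,|\hat k|^2d\omega,\qquad \bar n_\ell=\frac{|t_\ell(\omega)|^2}{e^{2\pi\omega/\kappa}-1}.\tag{6}$$

So $\rho_H$ restricts to the Gaussian state with Hawking's grey body spectrum.

The distance $\|\rho-\rho_H\|_u$ is the supremum of $|\rho(A)-\rho_H(A)|$ over the unit ball of the von Neumann algebra generated by the $W(k)$, $k\in K_u$. It dominates the trace norm distance between the reduced density matrices of any collection of modes in $K_u$.

Since $\bar n_\ell\ge0$ and $\nu\coth\pi\nu\ge1/\pi$, equations (5) and (6) give the Hardy inequality $\int k^2/(u'-u)\le\pi\|k\|^2$. Hence, for any function $Y$,

$$\Big|\int k\,Y\Big|\le\sqrt\pi\,\|k\|\,\Big(\int_{u'>u}(u'-u)\,Y^2\Big)^{1/2}.\tag{7}$$

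All such integrals include the sphere.

To define the energy, put $U=\tan(\vartheta/2)$. The exterior half of the horizon is $-\pi<\vartheta<0$, where $d\vartheta/du=\kappa|\sin\vartheta|=\kappa/\cosh\kappa u$. The modes $e^{-ij\vartheta}Y_{\ell m}$, $j\ge1$, span the horizon part of $\mathfrak h$. Let $N_{j\ell m}$ be their number operators, and set

$$H=\frac12\int(1+U^2):\!(\partial_U\psi)^2\!:\,dU\,d\Omega=\sum_{j\ell m}j\,N_{j\ell m}.\tag{8}$$

The corresponding one particle operator $h\ge1$ satisfies

$$\langle g,hg\rangle=\int(\partial_\vartheta g)^2d\vartheta\,d\Omega\ \ge\ \frac1\kappa\int\cosh(\kappa u)\,(\partial_ug)^2\,du\,d\Omega .\tag{9}$$

A pulse of Killing energy $\mathcal E$ which leaves the horizon during $|u|\lesssim M$ therefore has $\langle H\rangle$ of order $M\mathcal E$.

Two functionals of the horizon data will appear:

$$q(g)=g_{00}\big|_{u=+\infty}-g_{00}\big|_{u=-\infty},\qquad \mathcal N(g)^2=\int\langle u\rangle^{10}(\partial_ug)^2\,du\,d\Omega .$$

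Here $g_{00}$ is the monopole component, and we call $q$ the memory. By (9),

$$|q(g)|+\mathcal N(g)\lesssim\langle g,hg\rangle^{1/2}.\tag{10}$$

## 3 Density matrix and occupation numbers

In this section $K$ is any real subspace of $\mathfrak h$, and $\|\cdot\|_K$ is the norm of a functional on the algebra generated by the $W(k)$, $k\in K$. For a real linear functional $F$ on $K$ put $|F|_K=\sup|F(k)|/\|k\|$. For $g\in\mathfrak h$ we abbreviate $|\sigma(\cdot,g)|_K$ to $|g|_K$.

Choose a basis $\xi_a$ of the closure of $K$ which is orthonormal for ${\rm Re}\langle\cdot,\cdot\rangle$. Define

$$w=\frac12\sum_a|\xi_a\rangle\langle\xi_a|,\qquad\text{so that}\qquad\langle g,wg\rangle=\frac18\big(|g|_K^2+|ig|_K^2\big).\tag{11}$$

Let $\Psi$ be a purification of $\rho$. The one particle density matrix $\mathsf n$ is defined by $\langle f,\mathsf nf\rangle=\|a(f)\Psi\|^2$. We shall show that *for every state and every subspace*

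$$\|\rho-\rho_H\|_K\le11\,\eta,\qquad \eta^2={\rm Tr}(\mathsf n\,w).\tag{12}$$

Trace distance bounds are known between two Gaussian states, and between an arbitrary state and a pure Gaussian one; see the review in [15]. In (12) the state $\rho$ is arbitrary, while $\rho_H$ is in general mixed on $K$. The weight $w$ discounts excitations of the partner modes. The proof uses the Gaussian covariance identity [16], and the relation between gradients and number operators in the Bargmann representation, as in Carlen's work [17].

### 3.1 Displacements

Let $\beta_F$ be the automorphism $W(k)\mapsto e^{iF(k)}W(k)$. Write $F(k)={\rm Re}\langle z,k\rangle$, with $z$ in the closure of $K$ and $\|z\|=|F|_K$. Then $\beta_F$ is implemented by $W(v)$, where $v=iz/2$. Therefore

$$\|\rho\circ\beta_F-\rho\|_K\le2\|\phi(v)\Psi\|\le2\|v\|+4\|a(v)\Psi\| .$$

We may take $z/\|z\|$ as one of the $\xi_a$, so $\|a(v)\Psi\|^2\le\frac12|F|_K^2\eta^2$. This gives

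$$\|\rho\circ\beta_F-\rho\|_K\le|F|_K\,(1+3\eta).\tag{13}$$

For the vacuum, $\eta=0$. The bound with $\eta=0$ thus holds for any centred Gaussian state, if its own covariance is used as the norm on $K$.

### 3.2 Derivation of the inequality

By Kaplansky's density theorem it suffices to test (12) on a self-adjoint finite sum $A$ of Weyl operators with $\|A\|\le1$. Shrinking $K$ only lowers $w$, so we may assume that $K$ has finite dimension.

Bring the antisymmetric form ${\rm Im}\langle\cdot,\cdot\rangle$ to normal form. Then $K$ splits into planes, and possibly one line, which are mutually orthogonal in $\mathfrak h$. The $j$th plane consists of the vectors

$$c_jz_je_j+s_j\bar z_je_j',\qquad z_j\in\mathbb C,$$

where $e_j,e_j'$ are orthonormal, $c_j^2+s_j^2=1$ and $c_j\ge s_j\ge0$. By (11), $e_j$ and $e_j'$ are eigenvectors of $w$ with eigenvalues $c_j^2$ and $s_j^2$. The extra line has eigenvalue $1/2$.

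Let $\Pi$ project on the vacuum of all modes with $w\ge1/4$, and put $\Psi'=\Pi\Psi$. The mean number of quanta in those modes is at most $4\eta^2$, so $\|\Psi-\Psi'\|\le2\eta$. For $A'=A-\rho_H(A)$, which has norm at most 2, we get

$$|\langle\Psi,A'\Psi\rangle-\langle\Psi',A'\Psi'\rangle|\le8\eta .\tag{14}$$

The remaining modes on which $A$ acts are the $e_j'$ with $0<s_j^2<1/4$. The sums below run over these indices. Let $B(\alpha)$ be the vector valued Bargmann function of $\Psi'$ in these modes, and let $d\gamma=\prod\pi^{-1}e^{-|\alpha_j|^2}d^2\alpha_j$. Antinormal ordering gives

$$\langle\Psi',W(k)\Psi'\rangle=\int e^{-\|k\|_0^2/2+iF_\alpha(k)}\,\|B(\alpha)\|^2d\gamma ,$$

where

$$\|k\|_0^2=\|k\|^2-2\sum s_j^2|z_j|^2,\qquad F_\alpha(k)=2\,{\rm Re}\sum s_jz_j\alpha_j .$$

On the $j$th plane, $\sigma$ is $1-2s_j^2$ times the standard symplectic form, and $\|k\|_0^2=(1-2s_j^2)|z_j|^2$. Thus $\|k\|_0^2$ is the covariance of a genuine Gaussian state $\rho_0$ on $K$, which is pure on these planes. It follows that

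$$\langle\Psi',A\Psi'\rangle=\int G(\alpha)\,\|B\|^2d\gamma,\qquad G(\alpha)=\rho_0(\beta_{F_\alpha}A).$$

Taking $\Psi'=\Omega$ shows that $\int G\,d\gamma=\rho_H(A)$.

Because $1-2s_j^2>1/2$, the dual norm of $F_\alpha$ with respect to $\|\cdot\|_0$ is at most $(8\sum s_j^2|\alpha_j|^2)^{1/2}$. Inequality (13), applied to $\rho_0$, then gives

$$\sum s_j^{-2}|\nabla_jG|^2\le8 ,$$

where $\nabla_j$ is the real gradient in $\alpha_j$.

Now $\langle\Psi',A'\Psi'\rangle$ is the covariance of $G$ and $\|B\|^2$ under $\gamma$. With $\alpha,\alpha'$ independent and distributed according to $\gamma$, the covariance identity reads

$$\langle\Psi',A'\Psi'\rangle=\frac12\int_0^1 ds\ \mathbb E\Big[(\nabla G)\big(s\alpha+\sqrt{1-s^2}\,\alpha'\big)\cdot\nabla\|B\|^2(\alpha)\Big].$$

We have $|\nabla_j\|B\|^2|\le2\|B\|\,\|\partial_jB\|$ and $\int\|\partial_jB\|^2d\gamma=\|a(e_j')\Psi'\|^2$. The Schwarz inequality yields

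$$|\langle\Psi',A'\Psi'\rangle|\le\sqrt8\,\Big(\sum s_j^2\|a(e_j')\Psi\|^2\Big)^{1/2}\le\sqrt8\,\eta .$$

Together with (14), this proves (12).

## 4 Grey body effect and the late time tail

By (11) and (12), it remains to estimate $|g|_{K_u}$ for classical horizon data $g$. Put $y=\partial_ug$ on the exterior half of the horizon. Equation (4) gives

$$\sigma(k,g)=2\int k\;t(D)y .$$

Let $\tau$ be the functional belonging to the wave $-8M^2Y_{00}/u'^2$, namely

$$\tau(k)=32M^2\int k_{00}(u')\,u'^{-3}du' .$$

By (7), $|\tau|_{K_u}\lesssim u^{-2}$. We claim that

$$\big|\sigma(\cdot,g)-q(g)\,\tau\big|_{K_u}\lesssim u^{-3+\epsilon}\,\mathcal N(g).\tag{15}$$

The norm $\mathcal N$ contains no angular derivatives. This is essential, because $H$ does not control them.

Put $L=\ell+\frac12$. The appendices establish three facts.

**(a)** There is an integer $N$, depending on $\epsilon$, such that for smooth $b$ supported in $[0,2]$ and all real $u$,

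$$\Big|t_\ell(D)b\,(u)-16\,\delta_{\ell0}\,\mathbf 1_{u\ge1}\,u^{-3}\!\int b\Big|\lesssim L^N\|b\|_{C^N}\langle u\rangle^{-4+\epsilon}.$$

Moreover $|t_0(\omega)|\lesssim|\omega|$.

**(b)** There are $c_0,c'>0$ such that $|t_\ell(\omega)|\lesssim e^{-c'L}$ for $|\omega|\le c_0L$.

**(c)** There is $\omega_0$ such that $|\partial_\omega^jt_\ell|\lesssim(\log|\omega|)^j$ for $j\le4$ and $|\omega|\ge\max(\omega_0,c_0L/2)$.

Let $\chi$ be an even smooth cutoff, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $\Lambda_\ell=\max(2\omega_0,c_0L)$. We split $t_\ell$ into three pieces, and call the corresponding part of $t(D)y$ in each case $Y$.

*Low frequencies.* The kernel $T_\ell$ of $\chi(\omega/\Lambda_\ell)t_\ell$ equals $t_\ell(D)b$, where $b$ is the inverse Fourier transform of the cutoff. This is a Schwartz function with $\int b=1$. Cut $b$ into pieces supported in intervals of length 2 and apply (a) to each. This gives

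$$|T_\ell(u)-16\,\delta_{\ell0}\mathbf 1_{u\ge1}u^{-3}|\lesssim L^{N'}\langle u\rangle^{-4+\epsilon}$$

for some $N'$. For large $\ell$, (b) also gives $|T_\ell|\lesssim Le^{-c'L}$. A weighted geometric mean of the two bounds removes the factor $L^{N'}$, at the cost of an arbitrarily small increase of $\epsilon$. Convolving with $y$, we find for $u'\ge u$

$$|Y_{\ell m}(u')-16\,\delta_{\ell0}\,q(g)\,u'^{-3}|\lesssim u'^{-4+\epsilon}\,\|\langle\cdot\rangle^5y_{\ell m}\|_{L^2}.$$

The explicit term produces $q(g)\tau$. By (7), the remainder contributes at most a constant times $u^{-3+\epsilon}\mathcal N(g)\|k\|$.

*Intermediate frequencies.* By (c), the multiplier $(1-\chi(\omega/\Lambda_\ell))\chi(\omega/u^6)t_\ell$ and its first four derivatives are $O(\log^4u)$. Plancherel's theorem gives $\|\langle\cdot\rangle^4Y\|_{L^2}\lesssim\mathcal N(g)\log^4u$. By (7), this piece contributes $O(u^{-7/2}\log^4u)\,\mathcal N(g)\|k\|$.

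*High frequencies.* The last piece is supported in $|\omega|\ge u^6/2$ and is bounded by 1. By (6),

$$\Big|\int kY\Big|\lesssim\|k\|\Big(\sum_{\ell m}\int\frac{|\hat Y|^2}{|\omega|}\,d\omega\Big)^{1/2}\lesssim u^{-3}\,\mathcal N(g)\,\|k\| .$$

All constants are independent of $\ell$, so (15) follows.

## 5 Approach to the Hawking density matrix

Equations (10) and (15) give $|g|_{K_u}\lesssim u^{-2}\langle g,hg\rangle^{1/2}$. The same bound holds for $ig$, because $h$ is complex linear. Write $\mathsf n=\sum n_a|g_a\rangle\langle g_a|$, where all the $g_a$ are horizon modes. By (11),

$$\eta^2=\sum_an_a\langle g_a,wg_a\rangle\lesssim u^{-4}\,{\rm Tr}(\mathsf nh)\le E\,u^{-4}.\tag{16}$$

The distance between two states never exceeds 2, so (12) gives the upper bound in (2).

For the lower bound, fix $g$ of finite energy with $q(g)\neq0$, for example $g=\cos\vartheta\,Y_{00}$. Take the coherent state with mean field $\lambda g$, where $\lambda^2\langle g,hg\rangle=E$. We measure $\phi(k)$ for

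$$k=k_1(u'/u)\,Y_{00},$$

where $k_1\ge0$ is a fixed nonzero test function supported in $(1,\infty)$.

By (a), $\bar n_0(\omega)\lesssim\omega$. So the thermal part of (6) is $O(1/u)$, and $\|k\|$ tends to the vacuum norm of $k_1$. Also $\tau(k)$ is a positive constant times $u^{-2}$.

In both states the outcome is Gaussian with variance $\|k\|^2$. By (15), the means differ by

$$\mu=\lambda\,\big(q(g)\,\tau(k)+O(u^{-3+\epsilon})\big).$$

The $L^1$ distance between the two distributions is

$$2\,{\rm erf}\Big(\frac{|\mu|}{2\sqrt2\,\|k\|}\Big).\tag{17}$$

For large $u$ this is at least $c\min(1,\sqrt E\,u^{-2})$, which completes the derivation of (2).

## 6 Memory of the horizon

The leading term of (15) depends on $g$ only through $q(g)$. We now show that the same is true of the quantum state.

### 6.1 Reduction to one observable

Let $P$ project on the monopole modes with $j\le J=u^2$, and define

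$$Q_u=q(P\psi_{\rm up}).$$

This is the memory of the quantum field, with its point values regularised. If $g_{00}=\sum(a_j\cos j\vartheta+b_j\sin j\vartheta)$, then

$$q(g)=2\sum_{j\ {\rm odd}}a_j,\qquad\langle g,hg\rangle\ge\pi\sum j^2a_j^2 .$$

The Schwarz inequality gives

$$q(g)^2\le\frac\pi2\langle g,hg\rangle,\qquad q\big((1-P)g\big)^2\lesssim u^{-2}\langle g,hg\rangle .\tag{18}$$

Equality in the first relation is attained for $a_j\propto j^{-2}$, $j$ odd.

Introduce the mode

$$e=Y_{00}\sum_{j\ {\rm odd},\ j\le J}\frac{\cos j\vartheta}{j},\qquad \hat e=\frac e{\|e\|}.$$

Then $q(Pg)=\frac2\pi{\rm Re}\langle e,g\rangle$. So $Q_u$ is a quadrature of this mode, and its vacuum variance is $O(\log u)$.

The sum of $e^{ij\vartheta}$ over odd $j\le J$ is bounded by $\min(J,1/|\sin\vartheta|)$. Hence $|\partial_ue|$ and $|\partial_u(ie)|$ are at most $\kappa\min(1,J/\cosh\kappa u)$. For complex $\alpha$ it follows that

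$$|q(\alpha\hat e)|+\mathcal N(\alpha\hat e)\lesssim|\alpha|\log^6u .\tag{19}$$

Put $g^\perp=g-\langle\hat e,g\rangle\hat e$. Then $q(Pg^\perp)=0$ and $(1-P)g^\perp=(1-P)g$. Combining (10), (15), (18) and (19), we obtain

$$|g^\perp|_{K_u}+|ig^\perp|_{K_u}\lesssim u^{-3+\epsilon}\langle g,hg\rangle^{1/2}.\tag{20}$$

We now pass from $\rho$ to the mixture in (3) in three steps.

*First step.* Measure the mode $\hat e$ in the basis of coherent states $|\alpha\rangle$, with mean fields $\alpha\hat e$, and prepare the state that was found. This gives

$$\rho'=\int d^2\alpha\ p(\alpha)\,|\alpha\rangle\langle\alpha|\otimes\rho_\alpha,\qquad p(\alpha)\rho_\alpha=\frac1\pi\langle\alpha|\rho|\alpha\rangle ,$$

where $\rho_\alpha$ is a state of the other modes. This operation is the same as a random displacement by $\alpha'\hat e$, with probability density $\pi^{-1}e^{-|\alpha'|^2}$. By (13), (15), (16) and (19),

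$$\|\rho'-\rho\|_u\lesssim u^{-2+\epsilon}\big(1+\sqrt E\,u^{-2}\big).$$

*Second step.* A displacement is an automorphism of the late time algebra. The distance from $|\alpha\rangle\langle\alpha|\otimes\rho_\alpha$ to the coherent state $W(\alpha\hat e)\Omega$ therefore equals the distance from $|0\rangle\langle0|\otimes\rho_\alpha$ to $\rho_H$. We apply (12) to the latter.

The average of the one particle density matrices of the $\rho_\alpha$ is $\sum n_a|g_a^\perp\rangle\langle g_a^\perp|$. By concavity of the square root and (20), the average distance is $O(\sqrt E\,u^{-3+\epsilon})$.

*Third step.* By definition, $\rho_{H,q}=\rho_H\circ\beta_{q\tau}$. By (13), (15) and (19), the coherent state $W(\alpha\hat e)\Omega$ lies within $O(|\alpha|u^{-3+\epsilon})$ of $\rho_{H,q(\alpha\hat e)}$. The mean of $|\alpha|^2$ is at most $1+E$.

The distribution of $q(\alpha\hat e)$ is $P_\rho$ convolved with the vacuum distribution of $Q_u$. By (13),

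$$\|\rho_{H,q}-\rho_{H,q'}\|_u\le|q-q'|\,|\tau|_{K_u}.\tag{21}$$

Removing the convolution thus costs $O(u^{-2}\sqrt{\log u})$. Adding the errors of the three steps gives (3).

### 6.2 Explicit constants

Rescale $u'=u(1+x)$. Up to the factor $-8M^2/u^2$, the tail has the profile $f=(1+x)^{-2}$. The Fourier transform of $xf'$ in $\log x$ is $-\Gamma(1+i\nu)\Gamma(2-i\nu)$. By (5), the squared dual norm of $\sigma(\cdot,f)$ in the vacuum is

$$\frac4\pi\int_0^\infty|\Gamma(1+i\nu)\Gamma(2-i\nu)|^2\,\frac{\tanh\pi\nu}{\nu}\,d\nu=8\pi\int_0^\infty\frac{\nu+\nu^3}{\sinh2\pi\nu}\,d\nu=\frac{9\pi}{16}.$$

Since $\bar n_\ell\ge0$, we have $|\tau|_{K_u}\le6\sqrt\pi\,M^2/u^2$. The scaled test functions of section 5, with $k_1$ now of arbitrary sign, approach this value as $u\to\infty$.

Write $Q_u=\phi(v)$. The first inequality of (18) gives $4|\langle v,g\rangle|^2\le\frac\pi2\langle g,hg\rangle$. Hence

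$$\langle Q_u^2\rangle^{1/2}\le2\|a(v)\Psi\|+\|v\|\le\sqrt{\pi E/2}+O(\sqrt{\log u}).$$

With (3) and (21), this bounds $\Delta$ from above. For a lower bound we use (17) with the data that saturate (18).

Consequently, *if $u\to\infty$ with $E=o\big((u/M)^4\big)$ and $E\ge(u/M)^\delta$ for some $\delta>0$, then*

$$6\sqrt\pi-o(1)\ \le\ \frac{u^2\,\Delta(u,E)}{M^2\sqrt E}\ \le\ 3\sqrt2\,\pi+o(1).\tag{22}$$

The two constants are about $10.6$ and $13.3$.

## 7 Discussions

The thermal density matrix of [3,4] was derived for the pair state (1), without backscattering. We have shown that its grey body version is reached from every horizon state of finite Kruskal energy. The convergence is in norm and covers all late modes and their correlations at once. By (2), the rate is optimal both in time and in energy.

The grey body effect changes the time scale. If $t_\ell$ is replaced by 1, then (7), (9) and (12) give a distance $O(\sqrt E\,e^{-\kappa u/2})$, and hence a time of order $M\log E$ at most. In four dimensions the worst case time is $ME^{1/4}$. By (3), once $u\gg ME^{1/6+\epsilon}$, two states with the same distribution of $Q_u$ give almost the same radiation. Between these two times the radiation is a classical mixture of Price tails superposed on the Hawking state.

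We kept the background fixed, treated a free massless scalar, and took the incoming modes to be in their vacuum. A collapse also disturbs the incoming modes, and that contribution is not estimated here. We do not claim that the exponent $1/6$ is optimal. Inequality (12) does not refer to the geometry, so for other free bosonic fields and other metrics the upper bound reduces to a classical estimate like (15).

## Appendix A: Price's law for horizon data

We use the following result of Hintz [13, Theorems 1.1, 1.2 and 4.5]. Let $\Box=-\nabla^\mu\nabla_\mu$. Let $f$ be smooth and compactly supported in the Schwarzschild region $r\ge M$, which extends across the future horizon. The retarded solution of $\Box\Phi=f$ has the radiation field

$$\lim_{r\to\infty}r\Phi=-\frac{M}{2\pi u^2}\int_{r>2M}f\,d{\rm vol}+O(u^{-3+\epsilon}).\tag{23}$$

The remainder obeys the same bound after $u\partial_u$ is applied. For a fixed compact support, its constant is bounded by a Sobolev norm of $f$ of finite order.

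Given $b$ as in (a), put $g=Y_{\ell m}\int_{-\infty}^ub$, continued through $U=0$ independently of $U$. Let $\Phi$ be the solution which equals $g/2M$ on the past horizon and vanishes for $u\le0$. It is smooth in Kruskal coordinates. The solution $\partial_t\Phi$ has horizon data $bY_{\ell m}$, so the $u$ derivative of the radiation field of $\Phi$ is $Y_{\ell m}\,t_\ell(D)b$.

Let $\zeta$ rise from 0 to 1 between two slices that cross the future horizon and meet null infinity at negative $u$. Then $f=\Box(\zeta\Phi)$ has compact support, after a cutoff inside the black hole which does not affect the exterior. Local energy estimates bound its Sobolev norms by $L^N\|b\|_{C^N}$, for suitable $N$.

For $\ell\ge1$ the integral in (23) vanishes. For $\ell=0$ we use the divergence theorem twice.

- Applied to $\nabla(\zeta\Phi)$, it shows that the integral equals the flux of $\nabla\Phi$ through the later slice, plus $\int\Phi\,dA$ over the horizon section of that slice.
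- Applied to $\nabla\Phi$, it shows that this sum equals the flux through the exterior past horizon, plus $\int\Phi\,dA$ over the bifurcation sphere.

Each of the last two terms is $2M\sqrt{4\pi}\int b$. The radiation field is therefore

$$-8M^2\,Y_{00}\,u^{-2}\int b+O(u^{-3+\epsilon}).$$

Differentiation gives the estimate in (a).

The function $t_0(D)b$ has a finite first moment. It also has zero integral, being the derivative of a function that vanishes at both ends. Thus $t_0$ is continuously differentiable near zero and $t_0(0)=0$. Since $|t_0|\le1$, we get $|t_0|\lesssim|\omega|$.

## Appendix B: The transmission amplitude

Because $t_\ell(-\omega)=\overline{t_\ell(\omega)}$, we may take $\omega>0$.

### B.1 Below the barrier

It suffices to prove (b) for large $\ell$. The potential has a single critical point, a maximum at $x_\ell$. For small $c_0$ and $\omega\le c_0L$, we have $V_\ell-\omega^2\gtrsim L^2$ on $|x-x_\ell|\le1$. Also $|V_\ell'|\gtrsim L^2$ on $\frac12\le|x-x_\ell|\le1$.

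Let $y$ be the scattering solution with unit incident amplitude. The quantity $|y'|^2+(\omega^2-V_\ell)|y|^2$ has derivative $-V_\ell'|y|^2$, and its limits at $\pm\infty$ add up to $4\omega^2$. Hence

$$I:=\int|V_\ell'|\,|y|^2dx\le4\omega^2+2V_\ell(x_\ell)\,|y(x_\ell)|^2 .$$

On $|x-x_\ell|\le1$ we have $(|y|^2)''\gtrsim L^2|y|^2$. Comparison with a hyperbolic cosine gives, for some $c''>0$,

$$|y|^2\lesssim e^{-c''L}L^{-2}I\qquad\text{on }|x-x_\ell|\le\tfrac14 .$$

For large $L$ the two inequalities imply $I\lesssim\omega^2$. The equation gives $|y'(x_\ell)|\lesssim L^2\sup_{|x-x_\ell|\le1/4}|y|$. The conserved flux therefore obeys

$$\omega|t_\ell|^2={\rm Im}(\bar yy')\lesssim\omega^2e^{-c''L},$$

which proves (b).

### B.2 Near and above the top of the barrier

We use complex scaling about the maximum, an idea that goes back to [18]. Put $x=0$ at $r=3M$, and write $V_\ell=L^2V^{(0)}+V^{(1)}$ with $V^{(0)}=(1-2M/r)/r^2$. Both functions are analytic and $O(\langle x\rangle^{-2})$ near the origin and in a double sector about the real axis [19]. The only critical point of $V^{(0)}$ is a nondegenerate maximum at $x=0$.

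Fix a large real $\omega_1$ with $L\le2\omega_1/c_0$. For complex $\omega$ with $|\omega-\omega_1|\le d$, consider

$$\mathcal P=-e^{-2i\theta}\partial_s^2+V_\ell(e^{i\theta}s)-\omega^2$$

on $L^2(\mathbb R)$. We shall choose $R$ large, then $\theta$ small, then $d$ small, and finally $\omega_0$ large. Norms without a subscript are $L^2$ norms in this appendix. Define

$$\varpi(s)=\omega_1\min(1,|s|)+\sqrt{\omega_1},\qquad\|y\|_\varpi^2=\|y'\|^2+\|\varpi y\|^2 .$$

Let $\chi_R$ be a real cutoff with $|\chi_R'|\le1$ which vanishes for $|s|\le R/2$ and equals 1 for $|s|\ge R$. For large $R$ we have $|V_\ell|\le\omega_1^2/4$ on its support. The real part of $(\chi_R^2y,\mathcal Py)$ gives

$$\omega_1^2\|\chi_Ry\|^2\le4|(\chi_R^2y,\mathcal Py)|+8\|y'\|^2 .\tag{24}$$

On the other hand,

$$-{\rm Im}(y,\mathcal Py)=\sin2\theta\,\|y'\|^2-\int{\rm Im}V_\ell(e^{i\theta}s)\,|y|^2ds+{\rm Im}(\omega^2)\|y\|^2 .\tag{25}$$

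For $|s|\le R$ and small $\theta$, Taylor expansion in $\theta$ shows that $-{\rm Im}V^{(0)}(e^{i\theta}s)\ge c_R\theta s^2$. For $|s|\ge R$ we have $|{\rm Im}V^{(0)}|\le C\theta R^{-2}$. By (24), this last contribution is absorbed by the first term of (25) when $R$ is large. We obtain

$$\|y'\|^2+L^2\!\int_{|s|\le R}\!s^2|y|^2+\omega_1^2\|\chi_Ry\|^2\lesssim|(y,\mathcal Py)|+|(\chi_R^2y,\mathcal Py)|+(d\,\omega_1+1)\|y\|^2 .\tag{26}$$

Let $c_1$ be a small constant. There are two cases.

- If $L\ge c_1\omega_1$, the uncertainty principle shows that the left side of (26) controls $\|y\|_\varpi^2\ge\omega_1\|y\|^2$. The last term is then absorbed for small $d$ and large $\omega_1$.
- If $L<c_1\omega_1$, then (24) holds with $\chi_R$ replaced by 1, and $|{\rm Im}V_\ell|\le C\theta c_1^2\omega_1^2+C$. For small $c_1$, equations (24) and (25) directly give $\|y'\|^2+\omega_1^2\|y\|^2\lesssim|(y,\mathcal Py)|$.

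In both cases $\|y\|_\varpi$ is bounded by a constant times the dual norm of $\mathcal Py$. The operator $\mathcal P$ is a relatively compact perturbation of the invertible operator $\mathcal P_0=-e^{-2i\theta}\partial_s^2-\omega^2$, so it is invertible.

The weight $\varpi$ changes by a bounded factor over a distance $1/(2\varpi)$. Hence $|y(s)|^2\lesssim\varpi(s)^{-1}\|y\|_\varpi^2$. The two Green functions thus satisfy

$$|\mathcal P^{-1}(s,s')|\lesssim\big(\varpi(s)\varpi(s')\big)^{-1/2},\qquad|\mathcal P_0^{-1}(s,s')|\lesssim\omega_1^{-1}e^{-c_2\omega_1|s-s'|},$$

with $c_2>0$ depending only on $\theta$.

For real $\omega$, rotating the contour in their Volterra series continues the Jost solutions to the line $x=e^{i\theta}s$. Their Wronskian is unchanged. The Jost–Pais formula [20] therefore gives

$$1/t_\ell=\det(1+V_\ell\mathcal P_0^{-1}),$$

and the right side is analytic and nonzero in the disc $|\omega-\omega_1|\le d$.

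Using $\varpi(s')\le\varpi(s)(1+\omega_1|s-s'|)$, we find throughout this disc

$$|\partial_\omega\log t_\ell|=\big|2\omega\,{\rm Tr}(\mathcal P^{-1}V_\ell\mathcal P_0^{-1})\big|\lesssim\frac1{\omega_1}\int\frac{|V_\ell(e^{i\theta}s)|}{\varpi(s)}\,ds\lesssim\log\omega_1 .$$

Cauchy's estimates bound the higher derivatives of $\log t_\ell$ at $\omega_1$ in the same way. Since $|t_\ell(\omega_1)|\le1$, this proves (c).
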